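\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hz}{H_{\smallsetminus 0}}
\newcommand{\Mz}{\mathrm{M}_0}
\newcommand{\Gz}{\Gamma_0}
\newcommand{\Gcm}{\Gamma_{\mathrm{cm}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\point}{\,\cdot\,}
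\newcommand{\Mto}{\xrightarrow{0}}

\title{Zero-couplings and tails of monotone transport plans\\ without smoothness or support conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider cyclically monotone couplings of regularly varying distributions. Reber, Sabourin, Segers and de Valk found their tail limit on $\R^d$ under two hypotheses on the limit measures: a Hausdorff-dimension condition and a condition on the supports. We show that the convex potential has a homogeneous tail limit with neither hypothesis, on any separable Hilbert space. On $\R^d$, the convergence of the subdifferentials also holds with neither hypothesis.

For the remaining conclusions we give necessary and sufficient conditions. Tail convergence of the coupling is guaranteed exactly when the limit measures have a single cyclically monotone zero-coupling. The limit exists and is induced by a map for all targets exactly when the first limit measure vanishes on c-c hypersurfaces. It is then proper exactly when the second limit measure vanishes on the polar cone of the support of the first.

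The proofs rest on the fact that all cyclically monotone zero-couplings of two infinite measures have the same potentials. This holds for every continuous cost, and it yields uniqueness and tail limits for non-quadratic costs as well.
\end{abstract}

\noindent\emph{Keywords:} Cyclical monotonicity; Hilbert space; Multivariate extremes; Optimal transport; Regular variation.

\section{Introduction}

\subsection{General motivation}

This paper is about the behaviour, far from the origin, of a monotone transport plan between two heavy-tailed laws. That behaviour governs the extreme contours of transport-based quantiles \cite{Hallin} when the reference law is heavy-tailed.

Let $H$ be a separable real Hilbert space, for instance $\R^d$. Write $\Mz(H)$ for the Borel measures on $\Hz=H\setminus\{0\}$ that are finite outside every ball around $0$. Throughout, $P$ and $Q$ are regularly varying laws on $H$, meaning that
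\begin{equation}\label{eq:RV}
tP(b_1(t)\point)\Mto\mu,\qquad tQ(b_2(t)\point)\Mto\nu,\qquad t\to\infty,
\end{equation}
where $b_i$ is regularly varying with index $1/\alpha_i>0$ and $\mu,\nu\in\Mz(H)$ are nonzero. Let $\pi$ be a coupling of $P$ and $Q$ supported by the subdifferential of a closed convex function $\psi$. With $B(t)(x,y)=(b_1(t)x,b_2(t)y)$, we seek the limits of
\begin{equation}\label{eq:resc}
\pi_t=t\,\pi(B(t)\point),\qquad \psi_t=\frac{\psi(b_1(t)\point)}{b_1(t)b_2(t)},\qquad \partial\psi_t=B(t)^{-1}\partial\psi\supset\spt\pi_t .
\end{equation}
Limit measures are often singular even when the laws are smooth. Independent components give a measure on the coordinate axes, and linear factor models give a measure on finitely many rays. It therefore matters which conclusions need smoothness.

\subsection{Related work, zero-couplings, small sets}

McCann \cite{McCann} proved that two laws on $\R^d$ have a unique cyclically monotone coupling if the first vanishes on sets of Hausdorff dimension at most $d-1$. For other costs, see \cite{GM}, \cite[Theorem~10.42]{Villani} and \cite{CDP}. For laws with second moments, Gigli \cite{Gigli} found the exact condition in Brenier's theorem, using work of Zaj\'i\v{c}ek \cite{Zajicek}. On Hilbert spaces, Gonz\'alez-Sanz, Hallin and Sen \cite{GHS} proved uniqueness without moment conditions on the source when the target has bounded support.

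For infinite measures one lets the origin emit and absorb mass, as in \cite{FG,GMS} where costs are finite. Following Reber, Sabourin, Segers and de Valk \cite{RSSV}, a \emph{zero-coupling} of $\mu,\nu\in\Mz(H)$ is a measure $\gamma$ on $H^2\setminus\{0\}$ with $\gamma(A\times H)=\mu(A)$ and $\gamma(H\times A)=\nu(A)$ for Borel $A\subset\Hz$. It is \emph{proper} if $\gamma(\{0\}\times\Hz)=0$. Correcting and extending \cite{dVS}, these authors proved an analogue of McCann's theorem for zero-couplings on $\R^d$, and deduced the following. To our knowledge it is the strongest result on \eqref{eq:resc} so far.

\begin{theorem}[{\cite[Theorem~5.1]{RSSV}}]\label{thm:old}
Let $H=\R^d$ and suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item $\mu$ charges no set of Hausdorff dimension at most $d-1$;
\item each nonzero $y\in\spt\nu$ satisfies $\ip{x,y}>0$ for some $x\in\spt\mu$.
\end{enumerate}
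Then $\mu$ and $\nu$ have a single cyclically monotone zero-coupling $\gamma$. It is proper, homogeneous, and induced by the gradient of a convex function $\bpsi$ that is homogeneous $\mu$-almost everywhere. Moreover, $\pi_t\Mto\gamma$, and $\partial\psi_t\to\partial\bpsi$ in the Fell topology on $\intr(\spt\mu)\times\R^d$.
\end{theorem}

\subsection{Problem statement and main results}

We address three questions.
\begin{enumerate}[label=(Q\arabic*)]
\item \textbf{Potentials:} Does $\psi$ have a tail limit when (i) and (ii) both fail?
\item \textbf{Couplings and maps:} Exactly when does $\pi_t$ converge, when is the limit induced by a map, and when is it proper?
\item \textbf{Costs:} Does the theory extend beyond the quadratic cost? This is left open in \cite[Section~6]{RSSV}.
\end{enumerate}

The answer to (Q1) is yes (Theorem~\ref{thm:main}). Every pair of limit measures determines a convex function $\bpsi$, homogeneous of degree $1+\alpha_1/\alpha_2$, which describes the tail of $\psi$. In particular, the Fell convergence in Theorem~\ref{thm:old} holds for \emph{all} regularly varying $P$ and $Q$ on $\R^d$. In \cite{RSSV}, homogeneity and convergence are derived from the uniqueness of $\gamma$. That route is closed here.

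\begin{example}\label{ex:two}
On $\R^3$, let $\gamma^{\pm}$ be the sum over $j\in\{-1,1\}$ of the images of $r^{-2}\dd r$ under
\[
(0,\infty)\ni r\mapsto\bigl(r(j,0,1),\;r(0,\pm j,1)\bigr).
\]
These two measures differ but have the same homogeneous margins, which satisfy (ii). Both supports are cyclically monotone, because only third coordinates contribute to the inner products.
\end{example}

Question (Q2) is settled by Theorems~\ref{thm:hom}, \ref{thm:main} and~\ref{thm:sharp}.
\begin{itemize}
\item Given $\mu$ and $\nu$, the measures $\pi_t$ converge for all $P,Q,\pi$ if and only if the cyclically monotone zero-coupling is unique. In Example~\ref{ex:two} they can oscillate even if $P$ has a density.
\item Given $\mu$, the limit always exists and is induced by a map if and only if $\mu$ vanishes on c-c hypersurfaces. This replaces (i). In every $\R^d$, it allows measures carried by a set of dimension one.
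\item All cyclically monotone zero-couplings are proper if and only if $\nu$ vanishes on the polar cone of $\spt\mu$. This replaces (ii). Under uniqueness, the mass emitted by the origin is exactly the restriction of $\nu$ to that cone.
\end{itemize}

For (Q3), we prove existence for all continuous costs and uniqueness for twisted costs (Theorem~\ref{thm:twist}). Theorem~\ref{thm:cost} gives tail limits, in particular for $\|x-y\|^\beta$ with $\beta>1$.

\subsection{Outline of the paper}

Section~\ref{sec:pot} shows that cyclically monotone zero-couplings share their potentials. Section~\ref{sec:BM} derives uniqueness theorems, Section~\ref{sec:hom} treats homogeneous measures, and Section~\ref{sec:tail} contains the tail limits. Section~\ref{sec:disc} is a short discussion. Proofs close each section. The standard facts we use are listed as (A1)--(A5) in the appendix.

\subsection{Notation}

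When a measure is viewed in $\Mz$, its mass at the origin is discarded. Supports are closed subsets of the whole space. We write $\mu_n\Mto\mu$ if $\int f\dd\mu_n\to\int f\dd\mu$ for all bounded continuous $f$ vanishing near $0$. The set of zero-couplings is $\Gz(\mu,\nu)$. It lies in $\Mz(H^2)$, since
\begin{equation}\label{eq:mass}
\gamma(\|(x,y)\|\ge 2r)\le\mu(\|x\|\ge r)+\nu(\|y\|\ge r).
\end{equation}
A zero-coupling is determined by its restriction to $\Hz\times\Hz$, as the margins then fix its mass on the two axes. It is \emph{induced by a map} $T$ if its restriction to $\Hz\times H$ is $(\Id\times T)_\#\mu$.

Convex functions are not identically $+\infty$, and $\psi^*$ is the conjugate of $\psi$. If $\partial\psi(x)$ is a singleton, its element is written $\nabla\psi(x)$. The polar cone of $K\subset H$ is $K^\circ=\{y\mid \ip{x,y}\le0\text{ for all }x\in K\}$.

\section{Zero-couplings and their potentials}\label{sec:pot}

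In this section and the next, $\mu,\nu\in\Mz(H)$ are arbitrary.

\subsection{General costs}

A \emph{surplus} is a continuous function $s:H^2\to\R$ with $s(x,0)=s(0,y)=0$. A continuous cost $c$ has the surplus
\[
s(x,y)=c(x,0)+c(0,y)-c(x,y)-c(0,0).
\]
The cost $\|x-y\|^2/2$ gives $s(x,y)=\ip{x,y}$.

\begin{definition}
A set $A\subset H^2$ is $s$-cyclically monotone if $\sum_{i=1}^n s(x_i,y_i)\ge\sum_{i=1}^n s(x_i,y_{i+1})$ for all finite families in $A$, where $y_{n+1}=y_1$. We let $\Gamma_s(\mu,\nu)$ be the set of $\gamma\in\Gz(\mu,\nu)$ such that $\spt\gamma\cup\{0\}$ is $s$-cyclically monotone. For $s=\ip{\cdot,\cdot}$ we write $\Gcm(\mu,\nu)$.
\end{definition}

For sets, this is the usual $c$-cyclical monotonicity. If $\mu$ or $\nu$ is infinite, then $0\in\spt\gamma$ by \eqref{eq:mass}, so adding the origin changes nothing. For finite measures it corresponds to the hypothesis $(0,0)\in\partial\psi$ of \cite[Theorem~4.1]{RSSV}.

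\begin{definition}
A potential pair consists of lower semicontinuous $u,v:H\to[0,\infty]$ with $u(0)=v(0)=0$ and $u(x)+v(y)\ge s(x,y)$ on $H^2$. Its contact set is $Z=\{(x,y)\mid u(x)+v(y)=s(x,y)\}$.
\end{definition}

A contact set is closed, $s$-cyclically monotone, and contains $0$. Conversely, any $s$-cyclically monotone set containing $0$ lies in a contact set, by (A2). In the quadratic case, a \emph{potential for $(\mu,\nu)$} is a closed convex $\phi\ge0$ with $\phi(0)=0$ such that $\partial\phi$ supports some element of $\Gz(\mu,\nu)$. Then $(\phi,\phi^*)$ is a potential pair with contact set $\partial\phi$.

\subsection{Stability, existence and common potentials}

The first statement adapts \cite[Theorems~2.6 and~2.8]{RSSV} to general $s$ and $H$.

\begin{proposition}[Stability and existence]\label{prop:stab}
Let $\mu_n\Mto\mu$, $\nu_n\Mto\nu$ and $\gamma_n\in\Gz(\mu_n,\nu_n)$.
\begin{enumerate}[label=(\alph*),nosep]
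\item For each $\eps>0$, some compact $C\subset H^2$ satisfies $\sup_n\gamma_n(C^c)\le\eps$. The sequence $(\gamma_n)$ is relatively compact, with limit points in $\Gz(\mu,\nu)$.
\item If $\gamma_n\Mto\gamma$, each point of $\spt\gamma$ is a limit of points of $\spt\gamma_n$.
\item $\Gamma_s(\mu,\nu)$ is nonempty for every surplus $s$.
\end{enumerate}
\end{proposition}

The next result drives the paper. It needs no moments and no smoothness.

\begin{theorem}[Common potentials]\label{thm:common}
Let $Z$ be the contact set of a potential pair. If $Z$ supports one element of $\Gz(\mu,\nu)$, then
\[
\Gamma_s(\mu,\nu)=\{\gamma\in\Gz(\mu,\nu)\mid\spt\gamma\subset Z\}.
\]
In particular, $\Gamma_s(\mu,\nu)$ is convex and compact.
\end{theorem}

For integrable potentials this is complementary slackness. We compare distribution functions in place of integrals. Level sets of a difference of potentials already occur in the argument of Aleksandrov used in \cite{McCann,RSSV}. Our proof is closer to the observation that the expectation of a sum, when defined, depends only on the marginal laws \cite{Simons,BS}.

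\subsection*{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
(a) On the shell $\{1/i\le\|x\|\le1/(i-1)\}$, $i\ge1$, the measures $\mu_n+\nu_n$ are uniformly tight by (A1). Choose a compact subset $C_i$ of the shell that misses at most $\eps2^{-i}$ of its mass for every $n$. The set $C'=\{0\}\cup\bigcup_iC_i$ is compact, and $C=C'\times C'$ is as required. With \eqref{eq:mass} and (A1), this gives relative compactness. Test functions of one variable identify the margins of a limit point.

(b) An open set meeting $\spt\gamma$ contains an open set of positive $\gamma$-mass that is bounded away from $0$. By (A1), it meets $\spt\gamma_n$ for all large $n$.

(c) Finitely supported measures are dense in $\Mz(H)$: remove a small ball and approximate weakly. Take $\mu_n,\nu_n$ of this kind. Add atoms at $0$ to give both the total mass $\mu_n(\Hz)+\nu_n(\Hz)+1$, and choose an ordinary coupling that maximizes the integral of $s$. It has mass at least one at $(0,0)$. Its support is $s$-cyclically monotone, or else moving some mass along a cycle would increase the integral. Discard the atom at the origin, and use (a), (b) and the continuity of $s$.
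\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
The inclusion $\supset$ is clear. Let $Z$ belong to $(u,v)$ and support $\gamma\in\Gz(\mu,\nu)$. Let $\gamma'\in\Gamma_s(\mu,\nu)$ be supported by the contact set of $(u',v')$. The functions $u,u'$ are finite $\mu$-a.e., $v,v'$ are finite $\nu$-a.e., and all four vanish at $0$. So $f(x)=u(x)-u'(x)$ and $g(y)=v'(y)-v(y)$ are defined a.e.\ for both $\gamma$ and $\gamma'$. Since $u+v=s\le u'+v'$ $\gamma$-a.e., and symmetrically for $\gamma'$,
\begin{equation}\label{eq:order}
f(x)\le g(y)\quad\gamma\text{-a.e.},\qquad g(y)\le f(x)\quad\gamma'\text{-a.e.}
\end{equation}
Fix $t>0$. The sets $\{|f|>t\}$ and $\{|g|>t\}$ exclude $0$, so the marginal constraints apply to their subsets. Thus \eqref{eq:order} gives
\begin{equation}\label{eq:levels}
\mu(f>t)=\nu(g>t),\qquad \mu(f<-t)=\nu(g<-t).
\end{equation}
These numbers are finite. Indeed, $\gamma$-a.e.\ we have $f\le u\le s$ and $-g\le v\le s$, while $\{s>t\}$ is bounded away from the origin.

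By \eqref{eq:order}, up to $\gamma'$-null sets, $\{g>t\}\subset\{f>t\}$ and $\{f<-t\}\subset\{g<-t\}$. Subtracting the finite masses in \eqref{eq:levels}, we get
\[
\gamma'(g\le t<f)=\gamma'(g<-t\le f)=0.
\]
Whenever $g<f$, some nonzero rational lies strictly between them. Hence $f=g$ $\gamma'$-a.e., that is, $u+v=u'+v'=s$ $\gamma'$-a.e. As $Z$ is closed, $\spt\gamma'\subset Z$. Convexity follows, and compactness follows from Proposition~\ref{prop:stab}.
\end{proof}

\section{Brenier--McCann theorems for zero-couplings}\label{sec:BM}

A \emph{Lipschitz hypersurface} is a set $\{z+F(z)e\mid z\perp e\}$ with $e$ a unit vector and $F$ Lipschitz. It is a \emph{c-c hypersurface} if $F$ is a difference of Lipschitz convex functions. Consider two conditions:
\begin{itemize}[nosep]
\item[(L)] $\mu$ vanishes on Lipschitz hypersurfaces;
\item[(D)] every Lipschitz convex function on $H$ has a unique subgradient $\mu$-almost everywhere.
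\end{itemize}
By (A3), condition (D) says that $\mu$ vanishes on c-c hypersurfaces. So (L) implies (D), and on $\R^d$ hypothesis (i) implies (L). The next theorem is the counterpart of Gigli's characterization \cite{Gigli}. It strengthens \cite[Theorem~4.1 and Corollary~4.5]{RSSV}.

\begin{theorem}[Quadratic cost]\label{thm:BM}
A measure $\mu\in\Mz(H)$ satisfies (D) if and only if, for every $\nu\in\Mz(H)$, the set $\Gcm(\mu,\nu)$ is a singleton whose element is induced by a map. The map is then $\nabla\phi$, for any potential $\phi$ for $(\mu,\nu)$.
\end{theorem}

Call a surplus \emph{twisted} if, on $\Hz\times H$, the Fr\'echet gradient $\nabla_xs$ exists, is jointly continuous, and is injective in $y$. This covers every cost $h(x-y)$ with $h$ strictly convex and $C^1$, whatever its growth.

\begin{theorem}[Twisted costs]\label{thm:twist}
If $s$ is twisted and $\mu$ satisfies (L), then $\Gamma_s(\mu,\nu)$ is a singleton for every $\nu\in\Mz(H)$. Its element $\gamma$ is induced by a map, and $\{y\mid(x,y)\in\spt\gamma\}$ is a singleton for $\mu$-a.e.\ $x$.
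\end{theorem}

\begin{remark}
For ordinary couplings of probability measures, the proof of Theorem~\ref{thm:common} applies to any pairs $(\phi,\phi^*)$, since all masses are finite and the marginal constraints hold for all sets. Together with the first paragraph of the proof of Theorem~\ref{thm:BM}, this shows that a law satisfying (D) has at most one cyclically monotone coupling with any law on $H$. The bounded-support hypothesis in \cite{GHS} is thus not needed for uniqueness.
\end{remark}

\subsection*{Proofs}

\begin{lemma}\label{lem:graph}
Let $Z$ be as in Theorem~\ref{thm:common}. Suppose that $\{y\mid(x,y)\in Z\}$ has at most one point for all $x\ne0$ outside a Borel $\mu$-null set $N$. Then $\Gamma_s(\mu,\nu)$ is a singleton, induced by the map $T$ that sends $x$ to this point.
\end{lemma}

\begin{proof}
The first projection is injective on the Borel set $Z\cap((\Hz\setminus N)\times H)$. By the Lusin--Souslin theorem, $T$ is a Borel map on a Borel set. Every $\gamma\in\Gamma_s(\mu,\nu)$ is supported by $Z$, so it equals $(\Id\times T)_\#\mu$ on $\Hz\times H$. This determines $\gamma$.
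\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Assume (D) and let $\phi$ be closed and convex. We truncate the target, as in \cite[Theorem~6.2.10]{AGS}. For large $k$, the function $\phi_k(x)=\sup_{\|y\|\le k}\{\ip{x,y}-\phi^*(y)\}$ is finite, convex and $k$-Lipschitz. If $y\in\partial\phi(x)$ and $\|y\|\le k$, the supremum is attained at $y$, so $y\in\partial\phi_k(x)$. Hence $\partial\phi(x)$ has at most one point for $\mu$-a.e.\ $x$. Now take for $\phi$ a potential for $(\mu,\nu)$, which exists by Proposition~\ref{prop:stab}(c) and (A2), and apply Lemma~\ref{lem:graph}.

Suppose (D) fails. By (A4), there are a Lipschitz convex $f$ with $f(0)=0$, a number $\delta>0$, and Borel selections $T_1,T_2$ of $\partial f$ that differ on a subset of $\{\|x\|>2\delta\}$ of positive $\mu$-mass. Choose $k>0$ so large that $h(x)=f(x)+k(\|x\|^2-\delta^2)$ is positive for $\|x\|>2\delta$. The convex function $\phi=\max(h,0)$ vanishes near $0$, and
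\[
U_i(x)=(T_i(x)+2kx)\mathbf{1}\{h(x)>0\}\in\partial\phi(x).
\]
The measure $\nu=\frac12\sum_i(U_i)_\#\mu$ is finite on $\Hz$. The zero-coupling $\frac12\sum_i(\Id\times U_i)_\#\mu$ belongs to $\Gcm(\mu,\nu)$ and is not induced by a map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
We check the hypothesis of Lemma~\ref{lem:graph} by a two-point argument of the kind used in \cite{CDP}. Let $M$ be the set of triples $(x,y,z)$ with $x\ne0$, $y\ne z$ and $(x,y),(x,z)\in Z$. For such a triple, $w=\nabla_xs(x,y)-\nabla_xs(x,z)$ is nonzero. Choose a product $U\subset\Hz\times H^2$ of three open balls around the triple on which
\[
\|\nabla_xs(x',y')-\nabla_xs(x',z')-w\|\le\|w\|/2 .
\]
Let $(x_i,y_i,z_i)\in M\cap U$ for $i=1,2$, and put $F=s(\point,y_1)-s(\point,z_2)$. Monotonicity for $(x_1,y_1)$ and $(x_2,z_2)$ says that $F(x_1)\ge F(x_2)$. By the mean value theorem, $\ip{w,x_1-x_2}\ge-\|w\|\|x_1-x_2\|/2$. Exchanging the indices and writing $e=w/\|w\|$, we obtain
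\[
|\ip{e,x_1-x_2}|\le\|x_1-x_2\|/2 .
\]
So on $\proj_1(M\cap U)$ the $e$-coordinate is a Lipschitz function of the component orthogonal to $e$. Extending this function, we see that $\proj_1(M\cap U)$ lies in a Lipschitz hypersurface. Countably many sets $U$ cover $M$, and (L) concludes the proof.
\end{proof}

\section{Homogeneous measures and proper zero-couplings}\label{sec:hom}

From now on, $\mu$ and $\nu$ are nonzero and homogeneous: $\mu(r\point)=r^{-\alpha_1}\mu$ and $\nu(r\point)=r^{-\alpha_2}\nu$ for $r>0$. The limits in \eqref{eq:RV} have this property, and both have infinite mass. Put
\[
p=1+\frac{\alpha_1}{\alpha_2},\qquad q=1+\frac{\alpha_2}{\alpha_1},\qquad \kappa=\frac{\alpha_1}{p}=\frac{\alpha_2}{q},\qquad K=\spt\mu,
\]
so that $1/p+1/q=1$. For $\lambda>0$, let $D_\lambda(x,y)=(\lambda^{1/\alpha_1}x,\lambda^{1/\alpha_2}y)$ and $\theta_\lambda\gamma=\lambda\gamma(D_\lambda\point)$. The maps $\theta_\lambda$ preserve $\Gz(\mu,\nu)$ and $\Gcm(\mu,\nu)$. A zero-coupling fixed by all of them is \emph{homogeneous}. Define
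\begin{equation}\label{eq:bpsi}
S=\bigcup_{\gamma\in\Gcm(\mu,\nu)}\spt\gamma,\qquad \bpsi(z)=\sup_{(x,y)\in S}\Bigl\{\ip{z,y}-\frac1q\ip{x,y}\Bigr\}.
\end{equation}
The set $\proj_1S$ has full $\mu$-measure and is a dense subset of $K$. The same holds for $\proj_2S$, $\nu$ and $\spt\nu$.

\begin{theorem}[Structure]\label{thm:hom}
For all such $\mu$ and $\nu$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The function $\bpsi$ is the least potential for $(\mu,\nu)$, and $\bpsi(rz)=r^p\bpsi(z)$ for all $r>0$ and $z\in H$. Every potential $\phi$ for $(\mu,\nu)$ satisfies
\begin{equation}\label{eq:euler}
p\,\phi(x)=q\,\phi^*(y)=\ip{x,y},\qquad (x,y)\in S.
\end{equation}
\item Every $\gamma\in\Gcm(\mu,\nu)$ satisfies $\gamma(\{0\}\times\point)\le\nu|_{K^\circ}$, with equality for at least one $\gamma$. Hence all elements of $\Gcm(\mu,\nu)$ are proper if and only if $\nu(K^\circ)=0$.
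\item Every homogeneous $\eta\in\Gz(\mu,\nu)$ satisfies $\eta(\ip{x,y}>1)\le\mu(p\bpsi>1)<\infty$. It belongs to $\Gcm(\mu,\nu)$ if and only if equality holds and $\ip{x,y}\ge0$ $\eta$-a.e. At least one homogeneous $\eta$ does so.
\end{enumerate}
\end{theorem}

Part (c) gives a sense in which these zero-couplings are optimal, although their cost may be infinite: they maximize the upper tail of the inner product. For $\alpha_1=\alpha_2=2$, it is related to the conic form of the Hellinger--Kantorovich problem \cite{LMS}.

\begin{remark}
Hypothesis (ii) says that $K^\circ\cap\spt\nu=\{0\}$, which is strictly stronger than $\nu(K^\circ)=0$. For instance, let $\mu$ and $\nu$ have densities on $\R^2$, with opposite half-planes as supports. Then $K^\circ$ is a $\nu$-null ray in $\spt\nu$. The zero-coupling is proper although (ii) fails.
\end{remark}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
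The integration along rays in (a) and the scaling in (b) follow \cite[Theorem~5.1(d) and Lemma~3.8]{RSSV}. There they are applied to a homogeneous support. Theorem~\ref{thm:common} lets us apply them to $S$.

(a) Let $\phi$ be a potential. By Theorem~\ref{thm:common}, $S\subset\partial\phi$. As $\theta_\lambda$ preserves $\Gcm(\mu,\nu)$,
\begin{equation}\label{eq:inv}
(x,y)\in S\implies(rx,r^{p-1}y)\in S,\qquad r>0.
\end{equation}
For $(x,y)\in S$, the convex function $r\mapsto\phi(rx)$ thus has the subgradient $r^{p-1}\ip{x,y}$ at each $r>0$. It is continuous at $0$, since $0\le\phi(rx)\le r^p\ip{x,y}$. Integration over $(0,1)$ gives $\phi(x)=\ip{x,y}/p$, and \eqref{eq:euler} follows.

The affine function indexed by $(x,y)$ in \eqref{eq:bpsi} is therefore $\ip{\point,y}-\phi^*(y)$. It lies below $\phi$ and touches it at $x$. Hence $\bpsi\le\phi$ and $S\subset\partial\bpsi$. Since $0\in S$, we have $\bpsi\ge0=\bpsi(0)$, so $\bpsi$ is a potential. Its homogeneity follows from \eqref{eq:inv}.

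(b) We claim that, for $(x,y)\in S$, we have $\ip{x,y}=0$ if and only if $y\in K^\circ$. If $y\in K^\circ$, then $\ip{x,y}\le0$, and \eqref{eq:euler} forces equality. If $\ip{x,y}=0$, then $\bpsi^*(y)=0$, so $r\ip{z,y}\le r^p\bpsi(z)<\infty$ for all $z\in\proj_1S$ and $r>0$. Letting $r\downarrow0$ gives $\ip{z,y}\le0$, whence $y\in K^\circ$.

By the claim, $\gamma(\{0\}\times\point)$ is concentrated on $K^\circ$, which gives the inequality. To get equality, take any $\gamma\in\Gcm(\mu,\nu)$. Replace its restriction to $H\times K^\circ$ by the sum of the images of that restriction under $(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(0,y)$. The result is a zero-coupling that emits $\nu|_{K^\circ}$ from the origin. It is supported by $\partial\bpsi$, because $\bpsi(x)=\bpsi^*(y)=0$ at the points moved.

(c) By homogeneity, $\eta$ is the image of $\lambda^{-2}\dd\lambda\otimes\Sigma$ under $(\lambda,\omega)\mapsto D_\lambda\omega$, for a finite measure $\Sigma$ on $\{\|x\|^{\alpha_1}+\|y\|^{\alpha_2}=1\}$. Hence $\eta(F>1)=\int F\dd\Sigma$ for Borel $F\ge0$ with $F\circ D_\lambda=\lambda F$. This applies to
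\[
F_0=\max(\ip{x,y},0)^\kappa,\qquad F_1=(p\bpsi(x))^\kappa,\qquad F_2=(q\bpsi^*(y))^\kappa .
\]
The integrals of $F_1$ and $F_2$ are $\mu(p\bpsi>1)$ and $\nu(q\bpsi^*>1)$. By \eqref{eq:euler}, both equal $\gamma(\ip{x,y}>1)<\infty$ for any $\gamma\in\Gcm(\mu,\nu)$. Minimizing over $r>0$ in $\ip{x,y}\le r^p\bpsi(x)+r^{-q}\bpsi^*(y)$, we get, $\Sigma$-a.e.,
\[
F_0\le F_1^{1/p}F_2^{1/q}\le F_1/p+F_2/q .
\]
This proves the bound, with equality only if $F_0=F_1=F_2$ a.e. If also $\ip{x,y}\ge0$, these identities give $\bpsi(x)+\bpsi^*(y)=\ip{x,y}$, so $\eta\in\Gcm(\mu,\nu)$. The converse follows from \eqref{eq:euler}. Finally, the $\theta_\lambda$ are commuting continuous affine maps of the compact convex set $\Gcm(\mu,\nu)$. They have a common fixed point by the Markov--Kakutani theorem.
\end{proof}

\section{Tails of potentials and transport plans}\label{sec:tail}

We return to the setting of \eqref{eq:RV} and \eqref{eq:resc}.

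\begin{theorem}[Tail limits]\label{thm:main}
Let $P,Q$ be any regularly varying laws on $H$. Let $(X,Y)\sim\pi$ be a coupling of them with $\spt\pi\subset\partial\psi$, where $\psi$ is closed and convex. Let $\bpsi$ be the homogeneous function in \eqref{eq:bpsi}, which depends only on $\mu$ and $\nu$.
\begin{enumerate}[label=(\alph*)]
\item Every sequence $t_n\to\infty$ has a subsequence along which $\pi_{t_n}$ converges to a zero-coupling of $\mu$ and $\nu$ supported by $\partial\bpsi$.
\item As $t\to\infty$, for every $\eps>0$,
\begin{gather}
t\Pr\bigl(|\psi(X)-\ip{X,Y}/p|>\eps\,b_1(t)b_2(t)\bigr)\to0,\label{eq:asEuler}\\
t\Pr\Bigl[\Bigl(\frac{X}{b_1(t)},\frac{\psi(X)}{b_1(t)b_2(t)}\Bigr)\in\point\Bigr]\Mto(\Id\times\bpsi)_\#\mu\quad\text{in }\Mz(H\times\R).\label{eq:graph}
\end{gather}
\item Let $H=\R^d$, $V=\intr(\spt\mu)$, $W=\intr(\spt\nu)$ and $O=(V\times\R^d)\cup(\R^d\times W)$. Then $\partial\psi_t\cap O\to\partial\bpsi\cap O$ in the Fell topology on $O$.
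\item If $\mu$ satisfies (D), then $\Gcm(\mu,\nu)=\{\gamma\}$ and
\[
\pi_t\Mto\gamma=(\Id\times\nabla\bpsi)_\#\mu+\delta_0\otimes\nu|_{K^\circ}.
\]
The measure $\gamma$ is homogeneous, $\nabla\bpsi$ is homogeneous of degree $\alpha_1/\alpha_2$, and $(\nabla\bpsi)_\#\mu=\nu|_{H\setminus K^\circ}$ in $\Mz(H)$.
\end{enumerate}
\end{theorem}

Parts (c) and (d) contain Theorem~\ref{thm:old}. Part (b) remains informative when both supports have empty interior. If either limit measure has full support, the convergence in (c) takes place on all of $\R^d\times\R^d$. The next result shows that (d) cannot be made unconditional.

\begin{theorem}[Sharpness]\label{thm:sharp}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Fix $\mu$ and $\nu$. The measures $\pi_t$ converge for all $P,Q,\pi$ as in Theorem~\ref{thm:main} if and only if $\Gcm(\mu,\nu)$ is a singleton. On $\R^d$, this remains true if only absolutely continuous $P$ are allowed.
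\item If $\mu$ violates (D), then for every $\alpha_2>0$ there are $\nu,P,Q,\pi$ as in Theorem~\ref{thm:main} such that $\pi_t$ converges to a limit that is not induced by a map.
\end{enumerate}
\end{theorem}

\begin{example}
On the hyperplane $\{x_d=1\}$ of $\R^d$, let $\sigma$ be a product of $d-1$ atomless laws. Let $\mu$ be the image of $r^{-\alpha_1-1}\dd r\otimes\sigma$ under $(r,w)\mapsto rw$. On a line, a convex function has only countably many kinks. By Fubini's theorem, a finite convex function on the hyperplane has all its partial derivatives $\sigma$-a.e., and so is differentiable $\sigma$-a.e. Lemma~\ref{lem:slice} below then shows that $\mu$ satisfies (D). If the factors live on compact sets of box dimension zero, $\spt\mu$ has Hausdorff dimension one.
\end{example}

\begin{theorem}[General costs]\label{thm:cost}
Let $\pi$ couple $P$ and $Q$ and have $s$-cyclically monotone support, and let $\mu$ satisfy (L). Let $\bar s$ be a twisted surplus such that each $\bar s\circ D_\lambda$ is a positive multiple of $\bar s$. Suppose that, for some function $a>0$,
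\begin{equation}\label{eq:sbar}
s(b_1(t_n)x_n,b_2(t_n)y_n)/a(t_n)\to\bar s(x,y)\quad\text{whenever }t_n\to\infty,\ (x_n,y_n)\to(x,y).
\end{equation}
Then $\pi_t$ converges to the unique element of $\Gamma_{\bar s}(\mu,\nu)$. This element is homogeneous and is induced by a map that is homogeneous of degree $\alpha_1/\alpha_2$.

Such an $\bar s$ exists for the cost $\|x-y\|^\beta$, $\beta>1$, if $b_2(t)/b_1(t)\to\ell\in[0,\infty]$, which is automatic when $\alpha_1\ne\alpha_2$. With $J(x)=\|x\|^{\beta-2}x$ and $J(0)=0$, it is
\[
\bar s(x,y)=\begin{cases}\ip{J(x),y},&\ell=0,\\ \|x\|^\beta+\|\ell y\|^\beta-\|x-\ell y\|^\beta,&0<\ell<\infty,\\ \ip{x,J(y)},&\ell=\infty.\end{cases}
\]
\end{theorem}

Thus, when one tail dominates the other, the limit problem for a power cost is the quadratic one after a radial change of variable.

\subsection*{Proofs}

Fix a point of $\partial\psi$ and let $(x_t^\circ,y_t^\circ)\in\partial\psi_t$ be its image under $B(t)^{-1}$. Then $x_t^\circ$, $y_t^\circ$ and $\psi_t(x_t^\circ)$ tend to zero, and the subgradient inequality gives
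\begin{equation}\label{eq:bound}
\ip{x-x_t^\circ,y_t^\circ}\le\psi_t(x)-\psi_t(x_t^\circ)\le\ip{x-x_t^\circ,y},\qquad(x,y)\in\partial\psi_t.
\end{equation}

\begin{lemma}\label{lem:values}
Let $t_n\to\infty$ and $\pi_{t_n}\Mto\gamma\in\Gcm(\mu,\nu)$. If $(x_n,y_n)\in\partial\psi_{t_n}$ converges to $(x,y)\in\spt\gamma$, then $\psi_{t_n}(x_n)\to\ip{x,y}/p$.
\end{lemma}

\begin{proof}
Take a dense sequence $(x^k,y^k)_{k\ge0}$ in $\spt\gamma$ that starts with $(0,0)$ and $(x,y)$. By Proposition~\ref{prop:stab}(b), each term is the limit of points $(x_n^k,y_n^k)\in\partial\psi_{t_n}$; for $k=1$ use the given ones. By \eqref{eq:bound}, $\psi_{t_n}(x_n^k)$ is bounded for each $k$ and tends to $0$ for $k=0$. So every subsequence has a further one along which $\psi_{t_n}(x_n^k)\to u_k$ for all $k$, with $u_0=0$. In the limit, $u_l\ge u_k+\ip{x^l-x^k,y^k}$ for all $k,l$. Therefore
\[
\phi(z)=\sup_k\{u_k+\ip{z-x^k,y^k}\}
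\]
satisfies $\phi(x^k)=u_k$, $y^k\in\partial\phi(x^k)$ and $\phi\ge0=\phi(0)$. The closed set $\partial\phi$ contains $\spt\gamma$, so $\phi$ is a potential for $(\mu,\nu)$. By \eqref{eq:euler}, $u_1=\ip{x,y}/p$, whichever subsequence was chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Proposition~\ref{prop:stab}(a,b), limit points exist and belong to $\Gcm(\mu,\nu)$. Their supports lie in $S\subset\partial\bpsi$.

(b) The left side of \eqref{eq:asEuler} is $\pi_t(F_t)$, where
\[
F_t=\{(x,y)\in\partial\psi_t\mid|\psi_t(x)-\ip{x,y}/p|>\eps\}.
\]
By \eqref{eq:bound}, these sets avoid a fixed ball around the origin for large $t$. Suppose that $\pi_{t_n}(F_{t_n})\ge2\delta>0$ with $t_n\to\infty$. We may assume that $\pi_{t_n}\Mto\gamma$. Choose a compact $C$ with $\sup_n\pi_{t_n}(C^c)\le\delta$, and let $E_k$ be the closure of $C\cap\bigcup_{n\ge k}F_{t_n}$. For large $k$, the decreasing compact sets $E_k$ avoid $0$, and $\delta\le\gamma(E_k)<\infty$ by (A1). So $\bigcap_kE_k$ contains a point of $\spt\gamma$. Along a subsequence, this point is a limit of points of $F_{t_n}$, contradicting Lemma~\ref{lem:values}. This proves \eqref{eq:asEuler}.

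Let $f$ on $H\times\R$ be bounded and uniformly continuous, with modulus $\omega$, and vanish on the ball of radius $2r$. For $\eps<r$,
\[
\int\bigl|f(x,\psi_t(x))-f(x,\ip{x,y}/p)\bigr|\dd\pi_t\le2\|f\|_\infty\pi_t(F_t)+\omega(\eps)\,\pi_t\bigl(\|(x,\ip{x,y}/p)\|\ge r\bigr).
\]
The last mass stays bounded as $t\to\infty$, so the left side tends to zero. By \eqref{eq:euler}, $\int f(x,\ip{x,y}/p)\dd\gamma=\int f(x,\bpsi(x))\dd\mu$ for every $\gamma\in\Gcm(\mu,\nu)$. Now (a) and (A1) give \eqref{eq:graph}.

(c) By (a) and (A5), any sequence $t_n\to\infty$ has a subsequence along which $\pi_{t_n}\Mto\gamma$ and $\partial\psi_{t_n}$ has a Fell limit. This limit contains $\spt\gamma$, and hence $0$, by Proposition~\ref{prop:stab}(b). By (A5) it equals $\partial\phi$ for a closed convex $\phi$. Normalized by $\phi(0)=0$, this is a potential for $(\mu,\nu)$.

By \eqref{eq:euler}, $\phi$ and $\bpsi$ are finite and equal on $\proj_1S$, which is dense in $K$. A convex subset of $\R^d$ has the same interior as its closure, so $V$ lies in the interior of both domains. The two functions are thus continuous on $V$, hence equal on $V$, and so are their subdifferentials. The same argument applies to $\phi^*$ and $\bpsi^*$ on $W$. Therefore $\partial\phi\cap O=\partial\bpsi\cap O$. Restriction to an open set preserves Fell convergence, and (c) follows.

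(d) By Theorem~\ref{thm:BM}, $\Gcm(\mu,\nu)$ has one element, induced by $\nabla\bpsi$. It is fixed by every $\theta_\lambda$, and it is the limit of $\pi_t$ by (a). The remaining claims follow from Theorem~\ref{thm:hom}(a,b).
\end{proof}

For a unit vector $e$, put $A_e=\{w\mid\ip{w,e}=1\}$. By homogeneity, the restriction of $\mu$ to $\{\ip{x,e}>0\}$ is the image of $r^{-\alpha_1-1}\dd r\otimes\sigma_e$ under $(r,w)\mapsto rw$, for a finite measure $\sigma_e$ on $A_e$.

\begin{lemma}\label{lem:slice}
If the restriction of $\mu$ to $\{\ip{x,e}>0\}$ violates (D), there are a Lipschitz convex $f$, Borel selections $T_1,T_2$ of $\partial f$, and a bounded Borel set $E\subset A_e$ with $\sigma_e(E)>0$, such that
\[
T_1(w)\ne T_2(w)\quad\text{and}\quad\ip{T_1(w),w}=\ip{T_2(w),w},\qquad w\in E.
\]
In particular, the restriction of $f$ to $A_e$ is not differentiable at any point of $E$.
\end{lemma}

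\begin{proof}
By (A4), choose $f,T_1,T_2$ such that $T_1\neq T_2$ on a subset of the half-space of positive mass. For fixed $w$, both numbers $\ip{T_i(rw),w}$ are subgradients of $r\mapsto f(rw)$, so they agree for all but countably many $r$. By Fubini's theorem, there is $r>0$ such that they agree, while $T_1(rw)\ne T_2(rw)$, on a bounded set of positive $\sigma_e$-mass. Replace $f$ by $f(r\point)/r$ and $T_i$ by $T_i(r\point)$. For the last claim, note that a nonzero vector orthogonal to $w$ is not parallel to $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: from zero-couplings to laws.} Given $\gamma\in\Gcm(\mu,\nu)$, restrict it to the complement of a ball so large that the remaining mass is at most one. Add an atom at the origin to obtain a probability measure $\pi^\gamma$, supported by $\partial\bpsi$. Its margins agree with $\mu$ and $\nu$ outside a ball, so \eqref{eq:RV} holds with $b_i(t)=t^{1/\alpha_i}$. For each test function $f$,
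\begin{equation}\label{eq:real}
\int f\dd\pi^\gamma_t=\int f\dd(\theta_t\gamma)\quad\text{for all large }t.
\end{equation}

\emph{Step 2: an oscillating zero-coupling.} Sufficiency in (a) follows from Theorem~\ref{thm:main}(a). Conversely, let $\gamma^0\ne\gamma^1$ belong to $\Gcm(\mu,\nu)$. They differ off the axes. So there are $r>0$ and a bounded Lipschitz $f$, vanishing outside $G=\{\|x\|\ge r,\|y\|\ge r\}$, with $\int f\dd\gamma^0\ne\int f\dd\gamma^1$.

Put $R_1(x)=(p\bpsi(x))^\kappa$ if $0<\bpsi(x)<\infty$, and $R_1(x)=\|x\|^{\alpha_1}$ otherwise. Define $R_2(y)$ in the same way from $q\bpsi^*$ and $\alpha_2$. Both functions are positive and finite on $\Hz$, and $D_\lambda$ multiplies both by $\lambda$. Partition $(0,\infty)$ into $I_1=(0,e^2]$ and $I_k=(e^{k^2-k},e^{k^2+k}]$, $k\ge2$. Set
\[
t_k=e^{k^2},\qquad A_k=\{R_1(x)\in I_k,\ R_2(y)\in I_k\},\qquad \gamma'=\sum_{k\ge1}\bigl(\theta_{1/t_k}\gamma^{k\bmod2}\bigr)\big|_{A_k}.
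\]
The margins of $\gamma'$ are at most $\mu$ and $\nu$; call the deficits $\mu'$ and $\nu'$. By \eqref{eq:euler}, $R_1(x)=R_2(y)$ at each point of $S$ where $\bpsi(x)$ or $\bpsi^*(y)$ is positive. So $\mu'$ is concentrated on $\{\bpsi=0\}$ and $\nu'$ on $\{\bpsi^*=0\}$. Hence $\gamma=\gamma'+\mu'\otimes\delta_0+\delta_0\otimes\nu'$ is supported by $\partial\bpsi$ and belongs to $\Gcm(\mu,\nu)$.

For $k\ge2$, the zero-couplings $\theta_{t_k}\gamma$ and $\gamma^{k\bmod2}$ agree on the set where $R_1$ and $R_2$ both lie in $L_k=(e^{-k},e^k]$. Each gives the rest of $G$ a mass of at most
\[
\mu(\|x\|\ge r,\ R_1\notin L_k)+\nu(\|y\|\ge r,\ R_2\notin L_k),
\]
which tends to zero. By \eqref{eq:real}, $\int f\dd\pi_{t_k}^\gamma$ has different limits along even and odd $k$.

\emph{Step 3: smoothing on $\R^d$.} Let $(X,Y)\sim\pi^\gamma$, and let $\xi$ be independent of it and uniform on the unit ball. By (A4), there is a unique $(X',Y')\in\partial\bpsi$ with $X'+Y'=X+Y+\xi$, and it lies within distance one of $(X,Y)$. Put $h(y)=(1+\|y\|^2)^{1/2}$ and $X''=X'+\nabla h(Y')$. Then $X''\in\partial(\bpsi^*+h)(Y')$, so the law of $(X'',Y')$ has cyclically monotone support. The difference $(X'',Y')-(X,Y)$ is bounded and $b_i(t)\to\infty$. Rescaled integrals of uniformly continuous test functions therefore change by $o(1)$, which preserves both \eqref{eq:RV} and the oscillation.

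It remains to show that $X''$ has a density. Let $(x_i,y_i)\in\partial\bpsi$ with $\|y_i\|\le k$, and put $w_i=x_i+\nabla h(y_i)$. As $h$ is strongly convex on bounded sets, $\ip{w_1-w_2,y_1-y_2}\ge c_k\|y_1-y_2\|^2$ with $c_k>0$. So $y$, and then $x+y$, is a Lipschitz function of $w$. On $\{\|Y'\|\le k\}$, the absolutely continuous vector $X'+Y'$ is thus a Lipschitz function of $X''$. Lipschitz maps of $\R^d$ preserve null sets, so $X''$ is absolutely continuous. This completes (a).

\emph{Step 4: proof of (b).} Countably many open half-spaces cover $\Hz$, so Lemma~\ref{lem:slice} applies for some $e$. Take $f,T_1,T_2,E$ from it, adding a constant so that $f\ge1$ on $E$. For $w\in E$, put
\[
z_i(w)=T_i(w)+\bigl(f(w)-\ip{T_i(w),w}\bigr)e .
\]
These vectors are bounded, and $z_1(w)\ne z_2(w)$. For $w'\in A_e$ we have $\ip{z_i(w),w'}\le f(w')$, with equality at $w'=w$. Let $g$ be the support function of $\{0\}\cup z_1(E)\cup z_2(E)$. It is Lipschitz, it equals $f$ on $E$, and $z_i(w)\in\partial g(rw)$ for all $r>0$.

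Define $\zeta_i(rw)=z_i(w)$ for $r>0$ and $w\in E$. Elsewhere, let $\zeta_i(x)$ be the element of least norm in $\partial g(x)$. Then $U_i=g^{p-1}\zeta_i$ is a Borel selection of $\partial(g^p/p)$. It is homogeneous of degree $p-1=\alpha_1/\alpha_2$ and bounded on the unit ball. Moreover, $U_1\ne U_2$ on the cone over $E$, which has positive $\mu$-mass. Hence $\nu=\frac12\sum_i(U_i)_\#\mu$ is a nonzero element of $\Mz(H)$ with index $\alpha_2$. The measure $\gamma=\frac12\sum_i(\Id\times U_i)_\#\mu$ is a homogeneous element of $\Gcm(\mu,\nu)$ that is not induced by a map. By \eqref{eq:real}, $\pi_t^\gamma\Mto\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The support of $\pi_t$ is cyclically monotone for the surplus $s\circ B(t)/a(t)$. By Proposition~\ref{prop:stab} and \eqref{eq:sbar}, each sequence $\pi_{t_n}$ has limit points, all in $\Gamma_{\bar s}(\mu,\nu)$. By Theorem~\ref{thm:twist}, this set is a singleton $\{\gamma\}$, so $\pi_t\Mto\gamma$. The maps $\theta_\lambda$ preserve $\Gamma_{\bar s}(\mu,\nu)$, so they fix $\gamma$, and $\spt\gamma$ is $D_\lambda$-invariant. The points $x$ over which $\spt\gamma$ has a single point $T(x)$ thus form a cone of full $\mu$-measure, on which $T(rx)=r^{\alpha_1/\alpha_2}T(x)$.

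For the power cost, $s(x,y)=\|x\|^\beta+\|y\|^\beta-\|x-y\|^\beta$. If $0<\ell<\infty$, then $\alpha_1=\alpha_2$ and we take $a=b_1^\beta$. If $\ell=0$, put $\eps=b_2/b_1$ and $a=\beta b_1^{\beta-1}b_2$. Then
\[
\frac{s(b_1x,b_2y)}{a}=\int_0^1\ip{J(x-u\eps y),y}\dd u+\frac{\eps^{\beta-1}}{\beta}\|y\|^\beta,
\]
and \eqref{eq:sbar} follows from the continuity of $J$. The case $\ell=\infty$ is symmetric. Each $\bar s$ has the required scaling. In the order of the statement, $\nabla_x\bar s$ equals $J'(x)y$, $\beta(J(x)-J(x-\ell y))$ and $J(y)$. These are injective in $y$, because $J$ is injective and, for $x\ne0$, the symmetric operator $J'(x)$ is at least $\min(1,\beta-1)\|x\|^{\beta-2}\Id$.
\end{proof}

\section{Discussion}\label{sec:disc}

The conclusions of Theorem~\ref{thm:old} fall into two groups. Those about the potential and its subdifferential follow from regular variation alone. Those about the coupling need further assumptions, and we have identified them exactly for the quadratic cost. In statistical terms, the limit measures always determine the tail of the potential along their supports, even when they do not determine the tail of the plan.

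Some questions remain. The Fell convergence is proved only in finite dimension, and only on $O$. For non-quadratic costs, we do not claim that (L) is necessary, and we have given no criterion for properness. Rates of convergence would require second-order assumptions on $P$ and $Q$.

\begin{thebibliography}{99}\small
\bibitem{AGS} Ambrosio, L., N. Gigli and G. Savar\'e (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
\bibitem{BS} Beiglb\"ock, M. and W. Schachermayer (2011). Duality for Borel measurable cost functions. \emph{Trans. Amer. Math. Soc.} 363, 4203--4224.
\bibitem{Brezis} Brezis, H. (1973). \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland.
\bibitem{CDP} Champion, T. and L. De Pascale (2014). On the twist condition and $c$-monotone transport plans. \emph{Discrete Contin. Dyn. Syst.} 34, 1339--1353.
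\bibitem{dVS} de Valk, C. and J. Segers (2019). Tails of optimal transport plans for regularly varying probability measures. arXiv:1811.12061.
\bibitem{FG} Figalli, A. and N. Gigli (2010). A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions. \emph{J. Math. Pures Appl.} 94, 107--130.
\bibitem{GM} Gangbo, W. and R. J. McCann (1996). The geometry of optimal transportation. \emph{Acta Math.} 177, 113--161.
\bibitem{Gigli} Gigli, N. (2011). On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$. \emph{Methods Appl. Anal.} 18, 127--158.
\bibitem{GHS} Gonz\'alez-Sanz, A., M. Hallin and B. Sen (2023). Monotone measure-preserving maps in Hilbert spaces: existence, uniqueness, and stability. arXiv:2305.11751.
\bibitem{GMS} Guillen, N., C. Mou and A. \'Swi\k{e}ch (2019). Coupling L\'evy measures and comparison principles for viscosity solutions. \emph{Trans. Amer. Math. Soc.} 372, 7327--7370.
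\bibitem{Hallin} Hallin, M., E. del Barrio, J. Cuesta-Albertos and C. Matr\'an (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. \emph{Ann. Statist.} 49, 1139--1165.
\bibitem{HL} Hult, H. and F. Lindskog (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math.} 80(94), 121--140.
\bibitem{LMS} Liero, M., A. Mielke and G. Savar\'e (2018). Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211, 969--1117.
\bibitem{LRR} Lindskog, F., S. I. Resnick and J. Roy (2014). Regularly varying measures on metric spaces: hidden regular variation and hidden jumps. \emph{Probab. Surv.} 11, 270--314.
\bibitem{McCann} McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80, 309--323.
\bibitem{RSSV} Reber, A., A. Sabourin, J. Segers and C. de Valk (2026). Zero-couplings of infinite measures with cyclically monotone support and multivariate regular variation. arXiv:2605.10491.
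\bibitem{RW} Rockafellar, R. T. and R. J.-B. Wets (1998). \emph{Variational Analysis}. Springer.
\bibitem{Rusch} R\"uschendorf, L. (1996). On $c$-optimal random variables. \emph{Statist. Probab. Lett.} 27, 267--270.
\bibitem{Simons} Simons, G. (1977). An unexpected expectation. \emph{Ann. Probab.} 5, 157--158.
\bibitem{Villani} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\bibitem{Zajicek} Zaj\'i\v{c}ek, L. (1979). On the differentiation of convex functions in finite and infinite dimensional spaces. \emph{Czechoslovak Math. J.} 29, 340--348.
\end{thebibliography}

\appendix
\section{Background}

\paragraph{(A1) Convergence in $\Mz$.} See \cite[Theorems~2.3, 2.4, 2.7]{HL} and \cite[Theorem~2.1]{LRR}. Over a complete separable metric space, $\Mz$ is metrizable, and uniformly continuous test functions suffice for convergence. If $\mu_n\Mto\mu$, then $\liminf\mu_n(G)\ge\mu(G)$ and $\limsup\mu_n(F)\le\mu(F)$ for open $G$ and closed $F$ bounded away from $0$. A family is relatively compact if and only if, outside every open ball around $0$, it has bounded mass and is uniformly tight.

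\paragraph{(A2) The Rockafellar--R\"uschendorf construction \cite{Rusch}.} Let $A\ni0$ be $s$-cyclically monotone. Put
\[
u(x)=\sup\sum_{i=0}^n\bigl[s(x_{i+1},y_i)-s(x_i,y_i)\bigr],\qquad v(y)=\sup_x\{s(x,y)-u(x)\}.
\]
The first supremum runs over $n\ge0$ and $(x_i,y_i)\in A$, with $(x_0,y_0)=0$ and $x_{n+1}=x$. Taking $n=0$ gives $u\ge0$, and cyclical monotonicity gives $u(0)=0$. Hence $v\ge0=v(0)$. Appending $(x,y)\in A$ to a chain gives $u(x')\ge u(x)+s(x',y)-s(x,y)$ for all $x'$. So $(u,v)$ is a potential pair whose contact set contains $A$. For $s=\ip{\cdot,\cdot}$, the function $u$ is closed and convex, and $v=u^*$.

\paragraph{(A3) Zaj\'i\v{c}ek's theorem \cite{Zajicek}.} The points at which a continuous convex function on $H$ has several subgradients are covered by countably many c-c hypersurfaces. Conversely, if $F_1,F_2$ are Lipschitz and convex on $e^\perp$, then $z+te\mapsto\max(F_1(z),F_2(z)+t)$ has several subgradients at every point of the graph of $F_1-F_2$.

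\paragraph{(A4) Subdifferentials \cite[Chapter~II]{Brezis}.} For closed convex $\phi$, the map $(x,y)\mapsto x+y$ is a bijection from $\partial\phi$ onto $H$ with $1$-Lipschitz inverse (Minty's theorem). For Lipschitz convex $f$ and $z\in H$, the projection $T_z(x)$ of $z$ onto $\partial f(x)$ is Borel in $x$. Indeed, $T_z-z$ is the pointwise limit of the Yosida approximations of $\partial f-z$. The set $\partial f(x)$ is a singleton if and only if $T_z(x)=T_0(x)$ for all $z$ in a countable dense set. So if (D) fails, two Borel selections of some such $\partial f$ differ on a set of positive $\mu$-mass.

\paragraph{(A5) Fell limits \cite[Theorems~4.18, 12.25, 12.32]{RW}.} On Euclidean space, Fell convergence of closed sets is Painlev\'e--Kuratowski convergence, and every sequence has a convergent subsequence. A nonempty limit of subdifferentials of closed convex functions is maximal monotone and cyclically monotone. It is therefore the subdifferential of a closed convex function.

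\end{document}
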